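\documentclass[11pt]{article}
\usepackage[total={6.5in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}
\title{A short proof of a linear bound for\\ vertex-distinguishing edge coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring of a simple graph $G$ is \emph{vertex-distinguishing} if no two vertices meet the same set of colors. When $G$ has such a coloring, $\chi'_{vd}(G)$ denotes the fewest colors needed. Counting the sets available to the vertices of each degree gives a lower bound $k(G)$, and Burris and Schelp conjectured in 1997 that $k(G)+1$ colors always suffice. In 2025, Gao, Shan, Wang, and Zhou proved that $\chi'_{vd}(G)\le\floor{5.5k(G)+6.5}$, and in 2026, He obtained the bound $2k(G)$ for connected graphs. Both proofs rest on a theorem of Balister, Kostochka, Li, and Schelp on balanced edge colorings. We give a short, self-contained proof that $\chi'_{vd}(G)\le 3k(G)+4$ whenever $\chi'_{vd}(G)$ is defined. The proof is a single induction by Rosenfeld's counting method, and it uses no earlier result on edge colorings. It also shows that arbitrary lists of $3k(G)+4$ colors on the edges admit at least $k(G)^{|E(G)|}$ vertex-distinguishing colorings.
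\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple and, to avoid a trivial case, have at least one edge. We write $d_G(x)$ for the degree of a vertex $x$ in a graph $G$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. A coloring of edges is \emph{proper} if edges sharing an endvertex get different colors. By the theorem of Vizing~\cite{Vizing} and Gupta~\cite{Gupta}, the edges of $G$ can be colored properly with $\Delta(G)+1$ colors, one more than the obvious lower bound. We study a more demanding kind of coloring, which goes back to Aigner, Triesch, and Tuza~\cite{ATT} and to Burris and Schelp~\cite{BS}.

Given a proper edge coloring $\varphi$ of $G$, the \emph{color-set} $\varphi(x)$ of a vertex $x$ consists of the colors of the edges at $x$. We call $\varphi$ \emph{vertex-distinguishing} if the color-sets of the vertices are pairwise distinct. Two isolated vertices can never be distinguished, and neither can the ends of an isolated edge. A graph with neither obstruction is called a \emph{vdec graph}. Its \emph{vertex-distinguishing chromatic index} $\chi'_{vd}(G)$ is the minimum number of colors in a vertex-distinguishing coloring. Let $n_d$ count the vertices of degree $d$ in $G$. These vertices need distinct $d$-element sets of colors, so $\chi'_{vd}(G)$ is at least
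\[
k(G)=\min\Big\{k\in\mathbb{N}: \binom{k}{d}\ge n_d \text{ for all } d\ge 0\Big\}.
\]
Here too, one extra color is expected to be enough.

\begin{conj}[Burris and Schelp~\cite{BS}]\label{conj:BS}
Every vdec graph $G$ satisfies $\chi'_{vd}(G)\le k(G)+1$.
\end{conj}

In 1999, Bazgan, Harkat-Benhamdine, Li, and Wo\'zniak~\cite{BHLW} obtained the general bound $|V(G)|+1$. In 2004, Balister, Kostochka, Li, and Schelp~\cite{BKLS} settled Conjecture~\ref{conj:BS} under the assumptions $\delta(G)\ge5$ and $\Delta(G)\ge\sqrt{2|V(G)|}+4$. They also proved a balancing theorem which, together with Vizing's theorem, gives a proper coloring with $k(G)+1$ colors in which no color-set occurs more than twice. In 2025, Gao, Shan, Wang, and Zhou~\cite{GSWZ} started from this coloring and proved that every vdec graph satisfies
\begin{equation}\label{eq:GSWZ}
\chi'_{vd}(G)\le\floor{5.5k(G)+6.5}.
\end{equation}
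They separate the remaining pairs of vertices by recoloring a linear forest, which they construct from Kaneko's path-factor theorem~\cite{Kaneko}, and some further edges. They also prove the bound $k(G)+3$ for $d$-regular graphs with $d\ge\log_2|V(G)|\ge8$, a separate result that we do not revisit. Recently, He~\cite{He} proved the bound $2k(G)$ for connected vdec graphs and the bound $2k(G)-\delta(G)+3$ for graphs with $\delta(G)\ge3$. That work also starts from the balancing theorem, and separates the remaining pairs by splitting color classes and applying Hall's theorem.

We prove the following strengthening of~\eqref{eq:GSWZ} from first principles. In particular, we use neither the balancing theorem nor Vizing's theorem, and we need no matchings or path factors. The bounds in~\cite{He} are smaller on the graphs they cover; our purpose is the simplicity of the proof.

\begin{thm}\label{thm:main}
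Every vdec graph $G$ satisfies $\chi'_{vd}(G)\le 3k(G)+4$.
\end{thm}

With no extra work, the argument allows each edge its own list of colors and produces many colorings.

\begin{thm}\label{thm:list}
Let $G$ be a vdec graph in which each edge $e$ has a list $L(e)$ of $3k(G)+4$ colors. Then $G$ has at least $k(G)^{|E(G)|}$ vertex-distinguishing colorings $\varphi$ with $\varphi(e)\in L(e)$ for all $e\in E(G)$.
\end{thm}

The method is the counting argument of Rosenfeld~\cite{Rosenfeld}. Our one lemma fits the general framework for this method developed by Wanless and Wood~\cite{WW}, but we prove it directly. For regular graphs, related arguments are known. Bosek, Czerwi\'nski, Grytczuk, and Rz\k{a}\.zewski~\cite{BCGR} applied entropy compression to harmonious list colorings of uniform hypergraphs, which include the duals of regular graphs; see also~\cite{Cz24}. Czerwi\'nski~\cite{Cz26} uses entropy compression to complete partial vertex-distinguishing colorings of regular graphs. His argument, like ours, ignores the common edge of two adjacent vertices, erases the remaining colors at one of two conflicting vertices, and recovers them from a permutation. What we add is the observation that the single growth rate $k(G)$ serves all degrees at once. At a vertex of degree $d$, properness costs at most $d-1$ colors and being distinguished costs, on average, at most $k(G)-d+3$, so the degree cancels.

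Section~\ref{sec:thms} states the lemma and derives both theorems from it. Section~\ref{sec:lemma} proves the lemma.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:list}}\label{sec:thms}

Fix a vdec graph $G$, put $k=k(G)$, and give each edge $e$ a list $L(e)$ of $3k+4$ colors. For every vertex $x$ we have $\binom{k}{d_G(x)}\ge1$, and hence $d_G(x)\le k$. In particular, $k\ge1$.

For distinct vertices $x$ and $y$, let $A_{xy}$ be the set of edges incident with $x$ but not with $y$. The sets $A_{xy}$ and $A_{yx}$ are disjoint. They are not both empty, because $G$ is a vdec graph.

A \emph{coloring} of a set $F\subseteq E(G)$ is a map $\varphi$ that gives each $e\in F$ a color from $L(e)$. For $A\subseteq F$, let $\varphi(A)$ be the set of colors used on $A$. Distinct vertices $x$ and $y$ \emph{clash} under $\varphi$ if
\[
A_{xy}\cup A_{yx}\subseteq F \qquad\text{and}\qquad \varphi(A_{xy})=\varphi(A_{yx}).
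\]
A coloring is \emph{good} if it is proper and no two vertices clash. Note that any restriction of a good coloring is good. Let $N(F)$ be the number of good colorings of $F$, and write $F-e$ for $F\setminus\{e\}$.

\begin{lem}\label{lem:count}
If $e\in F\subseteq E(G)$, then $N(F)\ge k\,N(F-e)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The empty coloring has no clash, since $A_{xy}\cup A_{yx}$ is never empty. Thus $N(\emptyset)=1$. Adding the edges one at a time, Lemma~\ref{lem:count} gives $N(E(G))\ge k^{|E(G)|}$.

Every good coloring $\varphi$ of $E(G)$ is vertex-distinguishing. Indeed, suppose that $\varphi(x)=\varphi(y)$ with $x\ne y$. Deleting the color of $xy$ from both sets, if this edge exists, leaves $\varphi(A_{xy})=\varphi(A_{yx})$ because $\varphi$ is proper. This is a clash.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:list} with every list equal to $\{1,\ldots,3k+4\}$.
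\end{proof}

\section{Proof of Lemma~\ref{lem:count}}\label{sec:lemma}

\begin{proof}
We use induction on $|F|$. Let $e\in F$, assume the lemma for all sets smaller than $F$, and put $M=N(F-e)$. If $e\in A\subseteq F$, then $F-e$ is obtained from $F\setminus A$ by adding $|A|-1$ edges. Applying the induction hypothesis to each of them gives
\begin{equation}\label{eq:erase}
N(F\setminus A)\le k^{1-|A|}M.
\end{equation}
(When $|F|=1$, we have $A=\{e\}$ and no hypothesis is needed.)

An \emph{extension} is a coloring of $F$ whose restriction to $F-e$ is good. There are $(3k+4)M$ extensions. If an extension is not good, then the failure involves $e$. So for some endvertex $x$ of $e$, one of the following holds:
\begin{enumerate}[(i)]
\item $e$ has the same color as another edge at $x$;
\item the extension is proper, and $x$ clashes with a vertex $y$ such that $e\in A_{xy}$.
\end{enumerate}
Fix an endvertex $x$ of $e$, and let $d=d_G(x)$, so that $1\le d\le k$. At most $(d-1)M$ extensions satisfy~(i).

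For (ii), fix a vertex $y$ that occurs there for some extension, and write $A=A_{xy}$. Properness gives $|A|=|A_{yx}|$, and so $d_G(y)=d$. Let $\varphi$ be any extension satisfying (ii) with this $y$. Its restriction to $F\setminus A\subseteq F-e$ is good. Since $A_{yx}\subseteq F\setminus A$, this restriction determines the set $\varphi(A_{yx})$, and the edges of $A$ carry these $|A|$ colors in some order. By~\eqref{eq:erase}, the number of such $\varphi$ is therefore at most
\[
|A|!\,N(F\setminus A)\le |A|!\,k^{1-|A|}M.
\]
We now sum over $y$. If $y$ is not adjacent to $x$, then $|A|=d$. There are at most $n_d\le\binom{k}{d}$ such vertices $y$, so they contribute at most
\[
\binom{k}{d}\,d!\,k^{1-d}M=\frac{k(k-1)\cdots(k-d+1)}{k^{d-1}}\,M\le(k-d+1)M.
\]
If $y$ is adjacent to $x$, then $|A|=d-1$, and $d\ge2$ because $e\in A$. There are at most $d$ such vertices $y$, so they contribute at most
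\[
d\,(d-1)!\,k^{2-d}M=\frac{2\cdot3\cdots d}{k^{d-2}}\,M\le2M.
\]

Hence each of the two endvertices of $e$ accounts for at most
\[
(d-1)M+(k-d+1)M+2M=(k+2)M
\]
extensions that are not good. It follows that $N(F)\ge(3k+4)M-2(k+2)M=kM$.
\end{proof}

\end{document}
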